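\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Pin}{\Phi_{\mathrm{in}}}
\newcommand{\TV}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\title{Large Induced Expanders in Sublinear Time:\\[0.2em]
\Large Short Proofs by Level Sets and Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP_{\alpha,\phi}$ be the class of bounded-degree $n$-vertex graphs in which some set of at least $\alpha n$ vertices induces a subgraph of conductance at least $\phi$. Peng and Shen proved that $O_{\alpha,\kappa}(\phi^{-2}\sqrt n\log n)$ queries separate $\cP_{\alpha,\phi}$ from the complement of $\cP_{\kappa\alpha,\mu\phi^2}$, for each $\kappa<1$ and some $\mu=\Theta_{\alpha,\kappa}(1/\log n)$. They also proved a lower bound of $\Omega(n^{1/2+c\mu})$ queries for general $\mu$.

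We give short proofs of both theorems, with no loss in any parameter. For the tester, one level-set estimate replaces the trace chain, Cheeger's inequality, Kac's formula and the stopping-time argument. The estimate is applied to the rows of the walk matrix inside the expander and to its columns outside. For the lower bound, we view noise as bond percolation. A first-moment bound on one open cluster then replaces the Fourier expansion of the likelihood ratio and the argument that keeps exposed cycles apart.
\end{abstract}

\section{Introduction}

A short random walk on an expander ends at an almost uniform vertex, and about $\sqrt n$ walks are enough to check this by counting coincidences. Goldreich and Ron~\cite{GR00} proposed testing expansion in this way, and such testers were analyzed in~\cite{CS10,KS11,NS10}. Kale, Peres and Seshadhri~\cite{KPS13} showed that walks from most vertices still behave well when a small arbitrary graph is attached to the expander.

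Peng and Shen~\cite{PS26} recently dropped the assumption that the attached graph is small. Their tester detects an induced expander on any constant fraction of the vertices, whatever the rest of the graph looks like. It loses a logarithmic factor in the conductance, and they show that such a loss is nearly unavoidable with about $\sqrt n$ queries.

Both proofs in~\cite{PS26} keep track of a great deal. The upper bound follows the walk through its excursions outside the expander and controls their durations. The lower bound follows the cycles that an algorithm discovers and controls the distances between them. This raises a question.
\begin{quote}
\emph{Can the same theorems be proved without tracking either the excursions or the positions of the cycles?}
\end{quote}
We show that they can. Our analysis of the tester is elementary and quotes only the Chernoff bound. Our lower bound, like the original, quotes known facts about random regular graphs.

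\subsection{Query model and testing promises}

The input is a simple graph $G=(V,E)$ with $V=[n]$ and all degrees at most a constant $d$. A query $(v,i)$ is answered by the $i$-th neighbor of $v$, or by $\perp$ if there is none. We use the definitions of~\cite{PS26}.

\begin{definition}[Inner conductance and expanding cores]
For $U\subseteq V$ with $|U|\ge2$, put
\[
 \Pin(G[U])=\min_{S\subseteq U,\ 0<|S|\le|U|/2}\frac{|E(S,U\setminus S)|}{d|S|},
\]
and put $\Pin(G[U])=1$ if $|U|=1$. We write $G\in\cP_{\alpha,\phi}$ if some set $U$, called a \emph{core}, has $|U|\ge\alpha n$ and $\Pin(G[U])\ge\phi$.
\end{definition}

In \emph{structural testing}, the graphs in $\cP_{\alpha,\phi}$ must be accepted and the graphs outside $\cP_{\kappa\alpha,\mu\phi^2}$ must be rejected.

\subsection{Main results}

The following are Theorems 1.1 and 1.2 of~\cite{PS26}. Our contribution is their proofs.

\paragraph{Upper bound for structural testing.}
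The first theorem provides the tester.

\begin{theorem}[Structural testing; informal]\label{thm:upper-informal}
Let $\alpha,\phi\in(0,1]$, $\kappa\in(0,1)$ and $\delta\in(0,1/3]$. For all large $n$, structural testing with some $\mu=\Theta_{\alpha,\kappa}(1/\log n)$ can be done with error probability at most $\delta$ using $O_{\alpha,\kappa}(\phi^{-2}\sqrt n\log n\log(1/\delta))$ queries in the worst case.
\end{theorem}

Theorem~\ref{thm:upper} gives the explicit dependence on $\alpha$ and $\kappa$, which matches \cite[Theorem 4.1]{PS26}.

\paragraph{Lower bound for structural testing.}
The second theorem gives the price of a larger $\mu$.

\begin{theorem}[Lower bound; informal]\label{thm:lower-informal}
Let $d=512$, $\alpha\in(0,1]$, $\kappa\in(0,1)$ and $\phi\in(0,9/20]$. Structural testing with error probability at most $1/3$ needs $\Omega(n^{1/2+c\mu})$ queries for all large $n$ and all $\mu\in(0,1]$, where $c=c(\kappa,\phi)>0$. Neither the implied constant nor the threshold on $n$ depends on $\mu$.
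\end{theorem}

Theorem~\ref{thm:lower} gives a coefficient $c$ at least as large as that of \cite[Theorem 6.1]{PS26}. We do not revisit the other two results of that paper, the reduction from distance testing and the linear lower bound for $\kappa=1$, whose proofs are already short.

\subsection{Related work}

\paragraph{What comes from Peng and Shen.}
Our tester is the anchor test of~\cite{PS26}, up to constants and the treatment of small inputs. Our hard instances are their lifts. We also reuse, with proofs, their sparse partition and overlap bound (Lemma~\ref{lem:partition}) and their arguments that the lifts satisfy the two promises (Lemmas~\ref{lem:yes} and~\ref{lem:no}). We replace the three long parts: the comparison of walk distributions, the collision and sampling analysis, and the proof of indistinguishability.

\paragraph{Level sets.}
Andersen and Chung~\cite{AC07} observed that a PageRank vector can drop sharply only across a sparse cut. Kelner, Lee, Orecchia and Sidford~\cite{KLOS14} used level sets to bound electrical flows on an induced expander inside an arbitrary graph. Lemma~\ref{lem:flat} is this known argument, applied to the averaged walk. The step we add is Lemma~\ref{lem:common}, which uses symmetry to control the walk outside the expander as well.

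\paragraph{Noisy parities and percolation.}
Query lower bounds above $\sqrt n$ from noisy planted constraints are due to Yoshida~\cite{Yos11} and to Chiplunkar, Kapralov, Khanna, Mousavifar and Peres~\cite{CKKMP18}, on whose construction~\cite{PS26} builds. Among later papers, Melissaris~\cite{Mel26} invokes the indistinguishability lemma of~\cite{PS26}, and Wan and Xu~\cite{WX26} study a related model through its likelihood ratio. Treating a noisy constraint as either exact or absent is the idea of the random-cluster coupling~\cite{ES88}. Percolation is used to bound inference from noisy parities on a known graph in~\cite{AB20,PW20}. We apply this idea to the graph exposed by an adaptive algorithm.

\subsection{Open questions}

The two questions raised in~\cite{PS26} are not settled here. With $\sqrt n\operatorname{polylog}n$ queries, the best multiplier $\mu$ is known only to lie between the orders $1/\log n$ and $\log\log n/\log n$. For constant $\mu$, we do not know whether $n^{1/2+O(\mu)}$ queries suffice.

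\subsection{Organization}

Section~\ref{sec:overview} sketches both arguments, and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. They are independent of each other, and each has its own parameters.

\section{Technical overview}\label{sec:overview}

\subsection{The tester for structural testing}

Let $q_x$ be the endpoint distribution of a walk from $x$ whose length is uniform in $\{0,\dots,\ell-1\}$. The tester estimates, for a random $x$, the fraction of vertices $y$ such that samples from $q_x$ and $q_y$ collide. The difficulty is to show that $q_x$ and $q_y$ are close for most $x,y$ in a core $U$, although most of their mass may lie outside $U$.

One more step of the walk changes $q_x$ by at most $1/\ell$, so the net flow across any cut is at most $1/\ell$. Across a level set of $q_x$, every edge carries flow in the same direction. We may therefore discard all edges that are not inside $U$, and expansion shows that $q_x$ is nearly constant on $U$. This holds for \emph{every} start $x\in V$.

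Now use the symmetry $q_x(z)=q_z(x)$. For $z\notin U$, it shows that $q_x(z)$ hardly depends on $x\in U$. Thus $q_x$ and $q_y$ nearly agree outside $U$ for most $x,y\in U$. Inside $U$, both are nearly constant. Since both have total mass one, they are close.

\subsection{The lower bound for structural testing}

The hard instances encode a random regular graph with edge labels in $\mathbb F_2^r$. The labels are either uniform or planted. In the planted case, each edge is \emph{open} with probability $d^{-\theta}$, where $\theta$ is proportional to $\mu$. An open edge carries the sum of hidden values at its ends, and a closed edge carries a uniform label. The two cases look exactly alike until the algorithm exposes a cycle of open edges.

We may compute the probability of this event in the uniform case, where the algorithm learns nothing about which edges are open. After $T$ queries to an $N$-vertex graph, it has seen a forest and about $T^2/N$ further edges. An open cluster in such a graph has expected size $O((1+T^2/N)T^{1-\theta})$, and a query closes an open cycle only if its random endpoint lands in one specified cluster. The total probability is $O((T^2/N)(1+T^2/N)T^{-\theta})$, which is small until $T$ is of order $N^{1/2+\theta/8}$.

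\section{Preliminaries}\label{sec:prelim}

\paragraph{Vectors and distributions.}
Logarithms are natural unless a base is shown, and $a_+=\max\{a,0\}$. Distributions are row vectors, $e_x$ is the point mass at $x$, and $p(S)=\sum_{z\in S}p(z)$. For two distributions,
\[
 \TV{p-p'}=\max_S|p(S)-p'(S)|=\sum_z\bigl(p(z)-p'(z)\bigr)_+ .
\]

\paragraph{The walk and its random-length version.}
Let $P$ be the transition matrix of the walk that crosses each incident edge with probability $1/(2d)$ and otherwise stays where it is. Put
\[
 Q=\frac1\ell\sum_{j=0}^{\ell-1}P^j,\qquad q_x=e_xQ .
\]
Both matrices are symmetric and stochastic, so they preserve the uniform distribution. A sample from $q_x$ costs fewer than $\ell$ queries.

\paragraph{Binomial tails.}
For $X\sim\mathrm{Bin}(k,p)$ and $0<u\le p_0\le1$, the Chernoff bound~\cite[Chapter 4]{MU05} gives
\[
 \Pr[X\le(p_0-u)k]\le e^{-ku^2/(2p_0)}\ \text{ if }p\ge p_0,\qquad
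 \Pr[X\ge(p_0+u)k]\le e^{-ku^2/(3p_0)}\ \text{ if }p\le p_0 .
\]

\section{The tester for structural testing}\label{sec:upper}

\begin{theorem}[Formal version of Theorem~\ref{thm:upper-informal}]\label{thm:upper}
Let $d\ge1$ be a constant, $\alpha,\phi\in(0,1]$, $\kappa\in[3/4,1)$ and $\delta\in(0,1/3]$. Put $\beta=(1-\kappa)\alpha$, and let $n\ge4/\beta$. Algorithm~\ref{alg} accepts each graph in $\cP_{\alpha,\phi}$ and rejects each graph outside $\cP_{\kappa\alpha,\psi}$ with probability at least $1-\delta$, where $\psi$ is given by~\eqref{eq:params} and satisfies
\[
 \frac{\psi}{\phi^2}=\Theta\left(\frac{(1-\kappa)^2\alpha^3}{(1-\kappa\alpha)\log n\,\log(1/\beta)\log(2/\alpha)}\right).
\]
Its worst-case number of queries is at most
\[
 \min\left\{dn,\ O\left(\frac{\sqrt n\log n}{\phi^2}\cdot\frac{1-\kappa\alpha}{(1-\kappa)^2\alpha^{5/2}}\sqrt{\log\frac2\alpha\,\log\frac1\beta}\ \log\frac1\delta\right)\right\}.
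\]
For fixed parameters and large $n$, the second term also bounds the running time.
\end{theorem}

For $\kappa<3/4$ we have $\cP_{3\alpha/4,\psi}\subseteq\cP_{\kappa\alpha,\psi}$, so the tester for $\kappa=3/4$ covers the rest of Theorem~\ref{thm:upper-informal}.

\subsection{The tester}

Set
\begin{equation}\label{eq:params}
\begin{gathered}
 \ell=\left\lceil\Bigl(1+\frac{8(1-\alpha)}\beta\Bigr)\frac{64\log n}{\phi^2}\right\rceil,\qquad
 \Lambda=\log\frac{128}\beta,\qquad
 k=\left\lceil\frac{64\alpha}{\beta^2}\log\frac{128}\alpha\right\rceil,\\
 m=\left\lceil8\sqrt{n\Lambda/k}\right\rceil,\qquad
 R=\left\lceil\frac{24}\alpha\log\frac1\delta\right\rceil,\qquad
 T=18R\ell\sqrt{n\Lambda k},\\
 L=\left\lfloor\log_2\frac1{\kappa\alpha}\right\rfloor+1,\qquad
 \psi=\frac{\alpha\beta}{3000\,\Lambda\ell L}.
\end{gathered}
\end{equation}
The threshold $\psi$ of~\cite{PS26} has the same form, with $64\cdot1089$ in place of $3000$ and a larger $\ell$. Our class of rejected graphs therefore contains theirs.

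\begin{algorithm}[H]
\caption{The anchor test of~\cite{PS26}, with the parameters~\eqref{eq:params}}\label{alg}
\begin{algorithmic}[1]
\If{$T\ge n$}
  \State read all of $G$, decide whether $G\in\cP_{\alpha,\phi}$ by exhaustive search, and stop
\EndIf
\For{each of $R$ independent rounds}
  \State choose an \emph{anchor} $x$ and \emph{partners} $y_1,\dots,y_k$ independently and uniformly from $V$
  \State draw a list $A$ of $km$ independent samples from $q_x$
  \State for each $j$, draw a list $D_j$ of $m$ independent samples from $q_{y_j}$
  \State \emph{flag} the round if $D_j$ meets $A$ for at least $(\alpha-\beta/2)k$ indices $j$
\EndFor
\State accept if and only if at least $\alpha R/2$ rounds are flagged
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\subsubsection{Walk distributions on a core}

Let $U$ be a core of a graph $G\in\cP_{\alpha,\phi}$. For each $x\in V$, let $c_x$ be a median of the values $q_x(z)$, $z\in U$. Put $\varepsilon=8\log n/(\phi^2\ell)$. The choice of $\ell$ gives
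\begin{equation}\label{eq:eps}
 \varepsilon\le1/8\qquad\text{and}\qquad\varepsilon(1-\alpha)\le\beta/64 .
\end{equation}

\begin{lemma}[Every walk is flat on the core]\label{lem:flat}
For every $x\in V$,
\[
 \sum_{z\in U}\bigl(q_x(z)-c_x\bigr)_+\le\varepsilon
 \qquad\text{and}\qquad
 \sum_{z\in U}\bigl(c_x-q_x(z)\bigr)_+\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $f=\pm(q_x-c_x)$, with either sign. By telescoping, $q_x-q_xP=(e_x-e_xP^\ell)/\ell$. Hence every $S\subseteq V$ satisfies
\begin{equation}\label{eq:flow}
 \sum_{uv\in E:\ u\in S,\ v\notin S}\bigl(f(u)-f(v)\bigr)=\pm2d\,(q_x-q_xP)(S)\le\frac{2d}\ell .
\end{equation}
For $t\ge0$, let $N(t)$ be the number of $z\in U$ with $f(z)>t$. Then $N(t)\le|U|/2$, and the sum to be bounded equals $\int_0^\infty N(t)\,dt$.

Suppose that $N(t)\ge1$. Put $h=4/(\phi\ell N(t))$ and $S=\{z\in V:f(z)>t\}$. All terms on the left of~\eqref{eq:flow} are positive, so at most $2d/(\ell h)=\phi dN(t)/2$ of them exceed $h$. By expansion, at least $\phi dN(t)$ terms come from edges inside $U$. So at least $\phi dN(t)/2$ edges have an end $u\in U$ with $t<f(u)\le t+h$, and there are at least $\phi N(t)/2$ such vertices $u$. Therefore
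\[
 N(t+h)\le\Bigl(1-\frac\phi2\Bigr)N(t),
 \qquad\text{while}\qquad
 \int_t^{t+h}N(s)\,ds\le hN(t)=\frac4{\phi\ell}.
\]
Start at $t=0$ and repeat this step. Since $N(0)\le n/2$, the count reaches zero after at most $1+(2/\phi)\log(n/2)\le(2/\phi)\log n$ steps. The integral is thus at most $8\log n/(\phi^2\ell)$.
\end{proof}

\begin{lemma}[Most walks from the core are close]\label{lem:common}
There is a set $\cG\subseteq U$ of at least $(\alpha-\beta/4)n$ vertices such that $\TV{q_x-q_y}\le1/2$ for all $x,y\in\cG$.
\end{lemma}

\begin{proof}
For $x\in U$, let $r(x)=\sum_{z\notin U}|q_x(z)-c_z|$. The symmetry of $Q$, Lemma~\ref{lem:flat} and~\eqref{eq:eps} give
\[
 \sum_{x\in U}r(x)=\sum_{z\notin U}\sum_{x\in U}|q_z(x)-c_z|\le2\varepsilon(1-\alpha)n\le\frac{\beta n}{32}.
\]
So $\cG=\{x\in U:r(x)\le1/8\}$ omits at most $\beta n/4$ vertices of $U$. Take $x,y\in\cG$, named so that $c_x\le c_y$. Then
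\[
 \bigl(q_x(z)-q_y(z)\bigr)_+\le
 \begin{cases}
  (q_x(z)-c_x)_++(c_y-q_y(z))_+&\text{if }z\in U,\\
  |q_x(z)-c_z|+|q_y(z)-c_z|&\text{if }z\notin U.
 \end{cases}
\]
Summing over $z$ and using Lemma~\ref{lem:flat} again, we get $\TV{q_x-q_y}\le2\varepsilon+r(x)+r(y)\le1/2$.
\end{proof}

\subsubsection{A sparse partition}

\begin{lemma}[Walks from different parts rarely meet; after~\cite{PS26}]\label{lem:partition}
If $G\notin\cP_{\kappa\alpha,\psi}$, then $V$ has a partition into parts of size less than $\kappa\alpha n$ with the following property. Choose $x,y\in V$ independently and uniformly, and draw independent samples from $q_x$ and $q_y$. The probability that $x$ and $y$ lie in different parts and the two samples coincide is at most $\ell\psi L/n$.
\end{lemma}

\begin{proof}
Begin with the single part $V$. A part $C$ with $|C|\ge\kappa\alpha n$ has a nonempty subset $S$ with $|S|\le|C|/2$ and $|E(S,C\setminus S)|<\psi d|S|$. Split $C$ there, charge $\psi d$ to each vertex of $S$, and repeat while possible. When a vertex is charged for the $j$-th time, the part being split has size between $\kappa\alpha n$ and $n/2^{j-1}$, so $j\le L$. Hence at most $\psi dnL$ edges join different final parts.

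For given $x$ and $y$, the samples coincide with probability $\sum_zQ(x,z)Q(y,z)=Q^2(x,y)$. So the probability in the lemma is $1/n$ times the probability that a $Q^2$-transition from a uniform vertex changes part. Such a transition is a walk of independent random length with mean $\ell-1$. Each step starts at a uniform vertex, and so crosses a given edge with probability $1/(dn)$. It therefore changes part with probability at most $\psi L$. A union bound over the steps finishes the proof.
\end{proof}

\subsubsection{The collision bound}

\begin{lemma}[Close distributions collide]\label{lem:collision}
Let $p,p'$ be distributions on $V$ with $\TV{p-p'}\le1/2$, and let $1\le a,b\le n$. Draw a list $A$ of $a$ samples from $p$ and a list $D$ of $b$ samples from $p'$, all independently. Then $\Pr[A\cap D=\emptyset]\le e^{-ab/(64n)}$.
\end{lemma}

\begin{proof}
The set $W=\{z:p'(z)\ge1/(8n)\}$ has $p'(W)\ge7/8$. Let $A_i$ be the set of the first $i$ samples in $A$. Call the $i$-th draw \emph{useful} if $p'(A_{i-1})\ge1/8$ or if it lands in $W\setminus A_{i-1}$. When $p'(A_{i-1})<1/8$, we have $p(W\setminus A_{i-1})\ge7/8-1/8-1/2=1/4$. So each draw is useful with probability at least $1/4$, whatever happened before it. If $X$ draws are useful, then $p'(A)\ge\min\{1/8,X/(8n)\}=X/(8n)$. Hence
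\[
 \Pr[A\cap D=\emptyset]=\E\bigl[(1-p'(A))^b\bigr]\le\E\bigl[e^{-bX/(8n)}\bigr]
 \le\Bigl(1-\frac{1-e^{-b/(8n)}}4\Bigr)^a\le e^{-ab/(64n)},
\]
where the last step uses $1-e^{-u}\ge u/2$ for $0\le u\le1$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
If $T\ge n$, the algorithm is correct because $\cP_{\alpha,\phi}\subseteq\cP_{\kappa\alpha,\psi}$, and it makes $dn=O(T)$ queries. Assume that $T<n$. Then $k<n$, so $m\le9\sqrt{n\Lambda/k}$, and
\begin{equation}\label{eq:lists}
 64n\Lambda\le km^2\le81n\Lambda,\qquad 2R\ell km\le T<n .
\end{equation}

\emph{Completeness.} Let $G\in\cP_{\alpha,\phi}$, and take $\cG$ from Lemma~\ref{lem:common}. Since $\beta\le\alpha/4$, the anchor of a round lies in $\cG$ with probability at least $15\alpha/16$. Fix such an anchor. The round is flagged unless one of two events occurs.
\begin{itemize}
\item At most $(\alpha-3\beta/8)k$ partners lie in $\cG$. By the Chernoff bound, this has probability at most $e^{-k\beta^2/(128\alpha)}\le1/8$.
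\item At least $\beta k/8$ partners lie in $\cG$ and have lists that miss $A$. By Lemma~\ref{lem:collision} and~\eqref{eq:lists}, the expected number of such partners is at most $ke^{-\Lambda}=\beta k/128$. By Markov's inequality, this event has probability at most $1/16$.
\end{itemize}
So a round is flagged with probability at least $\frac{15\alpha}{16}\cdot\frac{13}{16}\ge3\alpha/4$.

\emph{Soundness.} Let $G\notin\cP_{\kappa\alpha,\psi}$, and take the partition from Lemma~\ref{lem:partition}. Its parts have fewer than $(\alpha-\beta)n$ vertices. A round is flagged only if one of two events occurs.
\begin{itemize}
\item At least $(\alpha-3\beta/4)k$ partners lie in the part of the anchor. By the Chernoff bound, this has probability at most $e^{-k\beta^2/(48\alpha)}\le\alpha/8$.
\item At least $\beta k/4$ partners lie in other parts and have lists that meet $A$. Each partner gives $km^2$ pairs of samples. By Lemma~\ref{lem:partition} and~\eqref{eq:lists}, the expected number of such partners is at most $k\cdot81\Lambda\ell\psi L\le\alpha\beta k/32$. By Markov's inequality, this event has probability at most $\alpha/8$.
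\end{itemize}
So a round is flagged with probability at most $\alpha/4$.

The rounds are independent. In both cases, the Chernoff bound with $u=\alpha/4$ shows that the answer is wrong with probability at most $e^{-\alpha R/24}\le\delta$.

\emph{Query complexity and running time.} The algorithm draws $2Rkm$ samples, so it makes at most $T<n$ queries by~\eqref{eq:lists}. Since $1+8(1-\alpha)/\beta=\Theta((1-\kappa\alpha)/\beta)$, substitution in~\eqref{eq:params} gives the stated orders of $T$ and $\psi$. Sorting $A$ and searching it takes $O(\log n)=O(\ell)$ time per sample, so the running time is $O(T)$. For fixed parameters, the condition $T<n$ holds for all large $n$.
\end{proof}

\section{The lower bound for structural testing}\label{sec:lower}

\begin{theorem}[Formal version of Theorem~\ref{thm:lower-informal}]\label{thm:lower}
Let $d=512$, $\alpha\in(0,1]$, $\kappa\in(0,1)$ and $\phi\in(0,9/20]$, and put $c=\kappa\phi^2/(12\log d)$. There are $a_0>0$ and $n_0$, depending only on $\alpha$ and $\kappa$, with the following property. Let $n\ge n_0$ and $\mu\in(0,1]$. If a randomized adaptive algorithm accepts each graph in $\cP_{\alpha,\phi}$ and rejects each graph outside $\cP_{\kappa\alpha,\mu\phi^2}$ with probability at least $2/3$, then its worst-case number of queries on these graphs exceeds $a_0n^{1/2+c\mu}$.
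\end{theorem}

The coefficient in \cite[Theorem 6.1]{PS26} is $q\kappa\phi^2/(16(q-1)\log d)$ for an integer $q\ge4$, which is at most $c$.

Let $K=\mathbb F_2^r$, where $r$ is least with $|K|\ge4/\kappa$, and put
\[
 N=\lceil\alpha n/|K|\rceil,\qquad\psi=\mu\phi^2,\qquad\theta=8c\mu\le\tfrac12,\qquad\rho=d^{-\theta}=e^{-2\kappa\psi/3}.
\]
Below, ``large $n$'' means large in terms of $\alpha$ and $\kappa$ only. In particular, we assume that $|K|N\le9\alpha n/8$, which implies $N\le\kappa\alpha n/2$.

\subsection{The labeled base graph}

In the \emph{configuration model}, each of $N$ vertices has $d$ half-edges, and a uniformly random perfect matching joins the half-edges into edges. The result is simple with probability tending to $e^{-(d^2-1)/4}$, and conditioned on this it is a uniform simple $d$-regular graph~\cite{Bol80}. Let $B$ be this conditioned graph.

Declare each edge \emph{open} independently with probability $\rho$. We consider two laws for edge labels $Y_e\in K$.
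\begin{itemize}
\item Under the \emph{uniform law} $\mathsf U$, the labels are independent and uniform, regardless of which edges are open.
\item Under the \emph{planted law} $\mathsf P$, the vertices receive independent uniform values $X_v\in K$. An open edge $uv$ gets the label $X_u+X_v$, and every other edge gets an independent uniform label.
\end{itemize}
The law $\mathsf P$ is another description of the isotropic noise of~\cite{PS26}. A \emph{source query} names a half-edge and receives its mate and the label of their edge, which is then \emph{exposed}. It does not reveal whether the edge is open.

\subsection{The lift and the YES instances}

The \emph{lift} has vertex set $[N]\times K$. For each edge $uv$ of $B$ and each $a\in K$, it joins $(u,a)$ to $(v,a+Y_{uv})$. To obtain the input graph $G$, delete $|K|N-\lceil\alpha n\rceil<|K|$ fixed vertices of $\{1\}\times K$ and add $n-\lceil\alpha n\rceil$ isolated vertices. The adjacency list of $(v,a)$ is ordered by the half-edges of $v$. Thus $d$ source queries suffice to answer one query to $G$.

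We quote two eigenvalue bounds.

\begin{lemma}[{\cite{Fri08} and \cite[Section 1.3]{MOP20}}]\label{lem:known}
Fix $d\ge3$ and $\eta>0$, and let $B$ be a uniform simple $d$-regular graph on $N$ vertices, with $dN$ even. Each of the following holds with probability $1-o(1)$ as $N\to\infty$.
\begin{enumerate}
\item The second largest adjacency eigenvalue of $B$ is at most $2\sqrt{d-1}+\eta$.
\item If the edges of $B$ receive independent uniform signs, then every eigenvalue of the signed adjacency matrix has absolute value at most $2\sqrt{d-1}+\eta$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Uniform labels give a core; after~\cite{PS26}]\label{lem:yes}
Under $\mathsf U$, we have $G\in\cP_{\alpha,9/20}$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
For $\sigma\in K$, consider the functions $(v,a)\mapsto g(v)(-1)^{\sigma\cdot a}$. These $|K|$ subspaces form an orthogonal decomposition of the functions on the lift. The adjacency operator of the lift acts on $g$ as the adjacency matrix of $B$ with signs $(-1)^{\sigma\cdot Y_e}$. The signs are all $1$ for $\sigma=0$, and are independent and uniform for each $\sigma\ne0$. By Lemma~\ref{lem:known} and a union bound over $\sigma$, the lift has second eigenvalue $\lambda_2\le2\sqrt{511}+1<47$ with probability $1-o(1)$.

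A set $S$ of at most half the vertices of the lift has at least $(d-\lambda_2)|S|/2$ outgoing edges~\cite{HLW06}. The deletion removes at most one neighbor of each vertex. So the remaining $\lceil\alpha n\rceil$ vertices induce a subgraph of conductance at least $(465/2-1)/512>9/20$.
\end{proof}

\subsection{Color classes and the NO instances}

It is enough that the planted graph is a NO instance with constant probability. Markov's inequality gives this for all $\mu$ at once.

\begin{lemma}[Planted labels exclude a core; after~\cite{PS26}]\label{lem:no}
Under $\mathsf P$, we have $G\in\cP_{\kappa\alpha,\psi}$ with probability at most $3/4$.
\end{lemma}

\begin{proof}
Give $(v,a)$ the color $a+X_v$, and give each added isolated vertex a color of its own. Let $F$ be the set of edges of $G$ whose ends have different colors. No lift of an open edge is in $F$, and $1-\rho\le2\kappa\psi/3$. Hence
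\[
 \E|F|\le(1-\rho)\frac{d|K|N}2\le\frac38\,\psi d\kappa\alpha n .
\]
Suppose that $|U|\ge\kappa\alpha n$ and $\Pin(G[U])\ge\psi$. Each color class meets $U$ in a set $S$ of size at most $N\le|U|/2$, so $|E(S,U\setminus S)|\ge\psi d|S|$. Summing over the colors gives $2|F|\ge\psi d\kappa\alpha n$. By Markov's inequality, this has probability at most $3/4$.
\end{proof}

\subsection{Indistinguishability by percolation}

\begin{lemma}[Open clusters in a near-forest]\label{lem:cluster}
Let $H$ be a multigraph with maximum degree at most $d$ and fewer than $T$ edges, consisting of a forest and $b$ extra edges. Open each edge independently with probability $\rho=d^{-\theta}$. For every vertex $v$, the expected number of vertices joined to $v$ by an open path, including $v$, is at most $3(2b+1)T^{1-\theta}$.
\end{lemma}

\begin{proof}
Let $Z$ consist of $v$ and the ends of the extra edges, so that $|Z|\le2b+1$. An open path from $v$ to $w$ ends with an open forest path, possibly of length zero, from some $u\in Z$ to $w$. Fix $u$, and list the at most $T$ vertices of its tree by increasing forest distance from $u$. A ball of radius $i$ has at most $2d^i$ vertices. So the $j$-th vertex is at a distance $i$ with $d^i\ge j/2$, and its forest path to $u$ is open with probability $d^{-\theta i}\le(2/j)^\theta$. Since $\theta\le1/2$, the contribution of $u$ is at most
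\[
 \sum_{j=1}^T(2/j)^\theta\le\frac{2^\theta T^{1-\theta}}{1-\theta}\le3T^{1-\theta}.\qedhere
\]
\end{proof}

\begin{lemma}[Adaptive indistinguishability]\label{lem:source}
There is an absolute constant $s>0$ such that, for large $n$, every algorithm making at most $sN^{1/2+\theta/8}$ source queries satisfies $\Pr_{\mathsf U}[\text{accept}]-\Pr_{\mathsf P}[\text{accept}]\le1/10$.
\end{lemma}

\begin{proof}
Let $s\le1$ and $T=\lfloor sN^{1/2+\theta/8}\rfloor\le N$. We may assume that the algorithm is deterministic and never queries a half-edge of an exposed edge. Let $\mathcal C$ be the event that the exposed open edges contain a cycle.

Fix $B$ and the set of open edges. A possible transcript that exposes the edge set $E'$ occurs exactly when the labels on $E'$ take the values it records. Suppose that the open edges of $E'$ form a forest. Then the labels on $E'$ are independent and uniform under $\mathsf P$ too: root each open tree, and reveal the values $X_v$ from the roots outward. So the transcript has the same probability under both laws. Summing over the accepting transcripts of this kind, and averaging over $B$ and the open edges, gives
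\begin{equation}\label{eq:coupling}
 \Pr\nolimits_{\mathsf U}[\text{accept}]-\Pr\nolimits_{\mathsf P}[\text{accept}]\le\Pr\nolimits_{\mathsf U}[\mathcal C].
\end{equation}

To bound the right side, we drop the conditioning on simplicity, at the cost of an absolute constant factor. So run the algorithm on the configuration model with uniform labels, stopping it after $T$ queries or after an answer that is impossible for a simple graph. Loops and pairs of parallel edges count as cycles.

Condition on the transcript before a query to a half-edge at $v$. The labels carry no information about the matching or the open edges. Thus the exposed edges are still open independently with probability $\rho$, and, independently of this, the mate is uniform among the other unmatched half-edges. There are at least $dN-2T\ge dN/2$ of these, so the new edge ends at any given vertex with probability at most $2/N$. We use this fact twice.

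First, the exposed component of $v$ has at most $T$ vertices, so the new edge closes a cycle with probability at most $2T/N$. Hence, before the $t$-th query, the exposed graph is a forest with $b_t$ extra edges, where $\E b_t\le2T^2/N$. (If the algorithm has stopped, take its final exposed graph.)

Second, the new edge closes an open cycle only if its other end is already joined to $v$ by an exposed open path. By Lemma~\ref{lem:cluster}, for the $t$-th query this has conditional probability at most $(2/N)\cdot3(2b_t+1)T^{1-\theta}$. Taking expectations and summing over $t\le T$, we obtain
\[
 \Pr[\mathcal C]\le\frac{6T^{2-\theta}}N+\frac{24T^{4-\theta}}{N^2}\le30s,
\]
because $(2-\theta)(\frac12+\frac\theta8)\le1$ and $(4-\theta)(\frac12+\frac\theta8)\le2$. For a small enough absolute constant $s$, the right side of~\eqref{eq:coupling} is therefore at most $1/10$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

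\begin{proof}
Suppose that a tester makes at most $M$ queries on the promised inputs, and stop it after $M$ queries on all inputs. The majority vote of an absolute constant number $C$ of runs errs with probability at most $1/20$ on each promised input. Run this vote on $G$, using at most $CdM$ source queries.

By Lemma~\ref{lem:yes}, it accepts with probability more than $9/10$ under $\mathsf U$ when $n$ is large. By Lemma~\ref{lem:no}, it accepts with probability at most $3/4+1/20=8/10$ under $\mathsf P$. Lemma~\ref{lem:source} now gives
\[
 CdM>sN^{1/2+c\mu}\ge\frac{s\alpha}{|K|}\,n^{1/2+c\mu}.
\]
Take $a_0=s\alpha/(Cd|K|)$. None of the conditions on $n$ involved $\mu$ or $\phi$.
\end{proof}

\end{document}
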